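\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\title{The GRA Beam-Splitter Experiments and Exact Local Wave Models of a Single Photon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grangier, Roger and Aspect (GRA) observed anticoincidence and interference with single photons. Kaloyerou showed that their results do not establish particle behaviour by giving a wave model in which absorption is nonlocal. We show that the nonlocality is unnecessary, and we find how far local waves can go. For every $N$ we construct a random classical field which, detected by identical energy-threshold detectors, gives exactly the single-photon probabilities and no coincidences in every $N$-port interferometer. The overall efficiency is $1$ for $N=2$, which covers both GRA experiments, and $2^{1-N}$ for $N\geq3$. The latter is optimal up to a factor of at most $6$ among all models whose detectors respond monotonically to the energy they receive. If all ports carry the same waveform, an exact model exists if and only if $N\leq4$. We also derive a two-photon inequality that excludes local waves at any efficiency for a broad class of nonlinear detectors.
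\end{abstract}

\section{Introduction}
That light interferes is explained by any wave theory. That a single photon fires at most one of two detectors behind a beam-splitter is widely held to require something more. The standard evidence is the pair of experiments by Grangier, Roger and Aspect \cite{GRA}, who obtained both effects from one source.

We first fix our terms. Following Kaloyerou \cite{K}, we use `particle behaviour' for the description of light before detection, and not for the discreteness of the counts. We call a wave model `local' if the field propagates by the classical laws of linear optics and each detector responds only to the field that reaches it. A precise definition is given in section \ref{outline}.

Kaloyerou modelled both GRA experiments in the causal interpretation of the electromagnetic field (CIEM) \cite{K,K94}. There the field divides at the beam-splitter, and an atom in one arm absorbs the whole quantum nonlocally. He concluded that the experiments do not confirm particle behaviour, while granting that local absorption would imply a localized photon. Seoane, Benali and Oriols \cite{SBO} have since simulated the detection in a Bohmian model that includes the pointers, and Sebens \cite{Seb} has discussed localization in a theory of fields. These Bohmian accounts are also nonlocal.

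Local models are known which keep a particle-like variable. Blasiak's model \cite{Bla} covers arbitrary single-particle circuits and contains both a particle and a field. The toy field theory of Catani {\it et al} \cite{Cat} and the model of Hance, Krnic and Larsson \cite{HKL} assign each path a discrete occupation number, and cover restricted sets of optical elements.

The work closest to ours uses only classical waves, a background field and detectors with a threshold. We take these ingredients from Marshall and Santos \cite{MS}, who applied them to beam-splitter anticorrelation. Khrennikov, Nilsson and Nordebo \cite{KNN} obtained a coincidence rate that decreases as the threshold is raised. La Cour \cite{LC} obtained the Born rule exactly, conditional on a single detection, when all nonzero amplitudes have equal magnitude, and approximately in other cases. La Cour and Williamson \cite{LW} obtained it approximately with a Gaussian zero-point field. For two ports an exact firing rule is supplied by the qubit model of Kochen and Specker \cite{KS}, and our construction reduces to their rule in that case. For three or more ports we know of no earlier threshold model that is exact for all settings.

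Our purpose is to give such a model for every number of ports and to prove that its efficiency is the best possible up to a constant factor. We do not offer the model as a theory of light. Like the model of \cite{K}, it serves as a counterexample to an inference from the data, but it needs no wave functional, quantum potential or nonlocal absorption. For $N\geq3$ it relies on undetected events, a resource familiar from Pearle's work on Bell tests \cite{Pea}.

Section 2 describes the experiments and section 3 gives the model. Sections 4 and 5 establish the limits on local wave models, and section 6 comments on other experiments.

\section{The GRA experiments}
The first photon of an atomic cascade opens a gate, and the second enters the apparatus. In the which-path experiment the apparatus is a symmetrical beam-splitter. GRA measured the probabilities per gate $p_t$, $p_r$ and $p_c$ of a transmitted count, a reflected count and a coincidence, and formed
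\begin{equation}
\alpha=\frac{p_c}{p_tp_r}.
\end{equation}
Quantum mechanics gives $\alpha=0$ when accidental photons are negligible, and this is the limit we treat. In the interference experiment a second beam-splitter recombines the beams.

Suppose that a classical wave of random energy $I$ enters one port and nothing enters the other. Two identical detectors with any response function $f$ then give $p_c=\langle f(I/2)^2\rangle\geq\langle f(I/2)\rangle^2$, so that $\alpha\geq1$ (see also \cite{Dod}). A local wave model must therefore place a field at the unused port.

Both experiments are special cases of the following arrangement. A lossless network has $N=n+1$ inputs and $N$ outputs, numbered $0,\ldots,n$, and is described by a unitary matrix $U$. The source feeds input $0$ and there is a detector at each output. The quantum predictions for singles and coincidences are
\begin{equation}
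p_j=\eta\,|U_{j0}|^2,\qquad p_{jk}=0\quad(j\neq k), \label{QM}
\end{equation}
where $\eta$ is the overall efficiency, including collection.

We write vectors of $\mathbb{C}^N$ as $e=(e_0,e')$ with $e'\in\mathbb{C}^n$. Each output corresponds to a row $e$ of $U$, and $\tau=|e_0|^2$ is its transmittance from the source. Different outputs correspond to orthogonal unit vectors. The uniform probability measure on the unit sphere of $\mathbb{C}^N$ is denoted by $\sigma$.

\section{GRA's experiments according to a local wave model}
\subsection{Outline of the model}\label{outline}
A {\it local wave model} is specified by three assumptions.
\begin{itemize}
\item[(i)] During a gate, input $k$ carries a classical wave with square-integrable complex envelope $E_k(t)$. The joint probability distribution of the $E_k$ does not depend on $U$.
\item[(ii)] Output $j$ carries the wave $\sum_kU_{jk}E_k(t)$.
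\item[(iii)] Detector $j$ fires with probability $f_j(I_j)$, where $I_j$ is the energy it receives during the gate and $f_j$ is a fixed nondecreasing function. Given the field, the detectors act independently.
\end{itemize}
We call the model {\it exact} if it gives eq. (\ref{QM}) for every $U$, with some fixed $\eta>0$.

The energy at the output with row $e$ is
\begin{equation}
I(e)=\int\Big|\sum_ke_kE_k\Big|^2dt=e^\dagger\Gamma e,\qquad \Gamma_{kl}=\int E_k^*E_l\,dt.
\end{equation}
The coherence matrix $\Gamma$ is positive semidefinite. Conversely, every such matrix is produced by the waves $E_k=\sum_l(\Gamma^{1/2})_{lk}u_l$, where $u_0,\ldots,u_n$ are orthonormal waveforms within the gate. It is therefore enough to specify a random $\Gamma$.

In each gate let $\lambda=(\lambda_0,\lambda')$ be a unit vector drawn from $\sigma$. For a constant $0<\rho\leq1$, define $\Gamma$ by
\begin{equation}
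e^\dagger\Gamma e=\|e\|^2+h(e),\qquad h(e)=\rho\,|e_0|^2-\|\lambda_0e'-e_0\lambda'\|^2. \label{model}
\end{equation}
This Hermitian form is positive semidefinite, because
\[
\|\lambda_0e'-e_0\lambda'\|\leq|\lambda_0|\,\|e'\|+|e_0|\,\|\lambda'\|\leq\|e\|.
\]
Every detector fires if and only if the energy it receives exceeds $1$, that is, if $h(e)>0$. The next two subsections prove the following.

\begin{result}\label{R1}
With $\rho=\eta^{1/n}$ the model (\ref{model}) is exact for every $0<\eta\leq1$ when $N=2$, and for every $0<\eta\leq2^{1-N}$ when $N\geq3$.
\end{result}

\subsection{Singles counts}
If $e_0=0$ then $h(e)\leq0$ and the detector never fires. Otherwise put $w=e'/e_0$. The detector fires when
\begin{equation}
\|\lambda'-\lambda_0w\|^2<\rho. \label{fire}
\end{equation}
We now regard the left side as a Hermitian form in $\lambda$. It equals $\|M\lambda\|^2$, where $M$ is the $n\times N$ matrix $(-w,\mathbf{1})$. Since $MM^\dagger=\mathbf{1}+ww^\dagger$, the eigenvalues of $M^\dagger M$ are $0$, $1+\|w\|^2=1/\tau$, and $1$ repeated $n-1$ times.

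Let $x_0,\ldots,x_n$ be the squared moduli of the components of $\lambda$ in the corresponding eigenbasis. Under $\sigma$, the point $(x_1,\ldots,x_n)$ is uniformly distributed on the simplex $x_k\geq0$, $\sum_{k\geq1} x_k\leq1$. Condition (\ref{fire}) becomes
\[
x_1/\tau+x_2+\cdots+x_n<\rho.
\]
This defines a simplex with edges $\rho\tau,\rho,\ldots,\rho$ along the axes, and it lies inside the first because $\rho\leq1$. The ratio of the volumes gives
\begin{equation}
p=\rho^{\,n}\tau, \label{born}
\end{equation}
which is the Born rule with efficiency $\eta=\rho^n$.

\subsection{Coincidence counts}
Let $e$ and $\tilde e$ be two rows of $U$. For $N=2$ the sum $h(e)+h(\tilde e)$ is the trace of the form $h$, which is $\rho-1\leq0$. The two detectors therefore cannot both fire.

For $N\geq3$ the condition $\eta\leq2^{1-N}$ means that $\rho\leq1/2$. Suppose that both detectors fire. Then $w$ and $\tilde w$ are both defined, and orthogonality of the rows gives $w^\dagger\tilde w=-1$. Expanding the squares, we find
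\begin{equation}
\|\lambda'-\lambda_0w\|^2+\|\lambda'-\lambda_0\tilde w\|^2
=\|\lambda'-\lambda_0(w+\tilde w)\|^2+\|\lambda'\|^2+2|\lambda_0|^2\geq1.
\end{equation}
By (\ref{fire}) the left side is less than $2\rho\leq1$, a contradiction. No realization of the field gives a coincidence, and Result \ref{R1} is proved.

\subsection{GRA's which-path experiment according to the model}
Take $N=2$ and $\rho=1$. A symmetrical beam-splitter $B$ has rows $(1,i)/\sqrt2$ and $(i,1)/\sqrt2$, and eq. (\ref{model}) gives
\begin{equation}
I_t=1+\mathrm{Im}(\lambda_0^*\lambda_1),\qquad I_r=1-\mathrm{Im}(\lambda_0^*\lambda_1).
\end{equation}
In every gate each arm carries at least a quarter of the total energy. Yet, with probability one, exactly one arm is above threshold, so that $p_t=p_r=1/2$ and $\alpha=0$. The outcome is fixed before the light arrives, as locality requires, but what fixes it is a relative phase between two extended waves.

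In this case the matrix of $h$ is $|\lambda_0|$ times a Pauli matrix along a random direction. The cosine of the polar angle of that direction is $|\lambda_0|$, whose square is uniformly distributed. This is the Kochen--Specker distribution \cite{KS}.

\subsection{GRA's interference experiment according to the model}
For the Mach-Zehnder interferometer with phase shift $\phi$ we have $U=B\,\mathrm{diag}(1,e^{i\phi})\,B$. The same field and the same detectors give, by eq. (\ref{born}),
\begin{equation}
p_0=\eta\sin^2(\phi/2),\qquad p_1=\eta\cos^2(\phi/2).
\end{equation}
The fringes have unit visibility and there are again no coincidences. Since the input field does not depend on $U$, the choice between the two experiments may be delayed until the light has passed the first beam-splitter.

\subsection{The field at the unused ports}
In the model (\ref{model}) the waves at the unused ports are correlated with the wave from the source. One might suspect that the model works only because of this correlation. It can in fact be removed at an arbitrarily small cost.

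\begin{result}\label{R2}
Let $\eta<1$ be in the range of Result \ref{R1} and let $\tau_0>0$. There is a local wave model with identical threshold detectors in which the unused ports carry fixed, nonrandom waves, and which never gives a coincidence. It gives $p=\eta\tau$ whenever $\tau=0$ or $\tau\geq\tau_0$, and $0\leq p\leq\eta\tau$ otherwise. In particular, any finite set of networks is reproduced exactly by one such model.
\end{result}

Since $\rho<1$, we can choose $0<\epsilon<1$ so small that
\begin{equation}
\sqrt{1-\epsilon}-\sqrt{\epsilon/\tau_0}\geq\sqrt\rho. \label{eps}
\end{equation}
Let the unused ports carry $E_k=\sqrt{1-\epsilon}\,u_k$, $k=1,\ldots,n$. The source draws $\lambda$ as before. If $|\lambda_0|^2<\epsilon$ it emits nothing, and no detector fires. Otherwise, with $c=\lambda'/\lambda_0$, it emits
\begin{equation}
E_0=Au_0+\frac{\epsilon}{\sqrt{1-\epsilon}}\sum_{k=1}^nc_ku_k,\qquad
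A^2=1+\epsilon\rho\,(1+\|c\|^2)-\frac{\epsilon\|c\|^2}{1-\epsilon}.
\end{equation}
Here $A^2\geq0$ because $\|c\|^2\leq(1-\epsilon)/\epsilon$. For a unit vector $e$, substitution gives
\[
I(e)=1+\epsilon\left[\rho\,(1+\|c\|^2)|e_0|^2-\|e'-e_0c\|^2\right]=1+\frac{\epsilon\,h(e)}{|\lambda_0|^2},
\]
so the same detectors fire as in the original model.

The two models thus differ only in gates with $|\lambda_0|^2<\epsilon$. In such a gate, if $\tau\geq\tau_0$, then $\|w\|\leq\tau_0^{-1/2}$, and (\ref{eps}) gives $\|\lambda'-\lambda_0w\|\geq\sqrt\rho$. That detector would not have fired in the original model either. This proves Result \ref{R2}.

\section{The greatest efficiency of a local wave model}
We now consider all local wave models, with any field statistics, any number of waveforms and any nondecreasing responses $f_j$, which need not be equal.

\begin{result}\label{R3}
For $N\geq3$, every exact local wave model satisfies
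\begin{equation}
\eta\leq\min\left\{N,\frac{4N}{N-2}\right\}2^{1-N}\leq6\cdot2^{1-N}. \label{upper}
\end{equation}
\end{result}
With Result \ref{R1}, this determines the greatest efficiency to within a factor $6$ for every $N$, and to within a factor tending to $4$ for large $N$.

\subsection{Conditions on the field}\label{cond}
Let $I_*$ be the largest of the thresholds $\inf\{I:f_j(I)>0\}$, and number the detectors so that it belongs to detector $0$. Put $H=\Gamma-I_*\mathbf{1}$, with eigenvalues $h_0\geq h_1\geq\cdots\geq h_n$. Let $K$ be the random set of unit vectors with $e^\dagger He>0$. Any detector whose row lies in $K$ fires with positive probability. An exact model has the following properties.
\begin{itemize}
\item[(A)] Almost surely, $K$ contains no vector with $\tau=0$.
\item[(B)] Almost surely, $h_0+h_1\leq0$.
\item[(C)] For $\sigma$-almost every $e$, $\eta\,\tau(e)\leq\Pr(e\in K)$.
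\end{itemize}

Each fixed $e$ with $\tau=0$ lies outside $K$ almost surely, since its detector never fires. Applying this to a countable dense set of such vectors gives (A), because $K$ is open. In the same way, the absence of coincidences shows that almost surely $K$ contains no orthogonal pair. If $v_0$ and $v_1$ are eigenvectors for $h_0$ and $h_1$, the orthogonal vectors $(v_0\pm v_1)/\sqrt2$ both give $e^\dagger He=(h_0+h_1)/2$. This proves (B).

For (C), note that detector $0$ cannot fire when $e^\dagger He<0$. If $H\neq0$, the set on which $e^\dagger He=0$ has $\sigma$-measure zero. If $H=0$ with positive probability, then $f_0(I_*)=0$, since otherwise the detector would fire at $\tau=0$. Fubini's theorem now gives (C).

These conditions also show why Result \ref{R2} needs the cut-off $\tau_0$. Suppose that an exact model has $f_0(I_*)=0$ and that $E_0$ is independent of $E_1$. By (B), $\Gamma_{00}+\Gamma_{11}\leq2I_*$. Counts at $\tau=1$ require $\Gamma_{00}>I_*$ with positive probability, so independence gives $\Gamma_{11}\leq I_*-\delta$ almost surely for some $\delta>0$. The row $(\sqrt\tau,\sqrt{1-\tau},0,\ldots,0)$ then stays below threshold for all small $\tau$, contrary to eq. (\ref{QM}).

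\subsection{The size of the firing set}
Fix a field satisfying (A) and (B) for which $K$ is not empty. Then $h_0>0$, and $h_k=-b_kh_0$ with $b_k\geq1$ for $k\geq1$. We work in the eigenbasis of $H$ and write $e=g/\|g\|$, where the $g_k$ are independent complex Gaussian variables with $\langle|g_k|^2\rangle=1$. Then $e$ has distribution $\sigma$, and $e\in K$ means
\[
W\equiv|g_0|^2-\sum_{k\geq1}b_k|g_k|^2>0.
\]
Since each $|g_k|^2$ is exponentially distributed,
\begin{equation}
\sigma(K)=\Big\langle e^{-\sum_{k\geq1} b_k|g_k|^2}\Big\rangle=\prod_{k=1}^n\frac1{1+b_k}\leq2^{-n}. \label{vol}
\end{equation}
The mean of $\tau$ under $\sigma$ is $1/N$, so integrating (C) gives $\eta\leq N2^{1-N}$. This is the first bound in (\ref{upper}).

The corresponding volume problem for arbitrary sets without orthogonal pairs goes back to Witsenhausen \cite{Wit} and was applied to quantum simulation by Montina \cite{Mon}. It is elementary here because $K$ is defined by a quadratic form.

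\subsection{The effect of the dark outputs}
To remove the factor $N$ we divide (C) by $\tau$ before integrating:
\begin{equation}
\eta\leq\Big\langle\int_K\frac{d\sigma}{\tau}\Big\rangle. \label{dual}
\end{equation}
We bound the integral for each fixed field. Let $\psi_k$ be the components, in the eigenbasis of $H$, of the unit vector belonging to input $0$. By (A), $\psi_0\neq0$. For $k\geq1$ put $\xi_k=\sqrt{b_k}\,g_k$ and $a_k=\psi_k/(\psi_0\sqrt{b_k})$. Then $K$ is the region $\|\xi/g_0\|<1$, and
\begin{equation}
\tau=|\psi_0|^2\,\frac{|g_0|^2}{\|g\|^2}\,\Big|1+\frac{a^\dagger\xi}{g_0}\Big|^2. \label{tau}
\end{equation}
By (A) this does not vanish on $K$, so $\|a\|\leq1$. Hence
\[
|\psi_0|^{-2}=1+\sum_kb_k|a_k|^2\leq1+\max_kb_k,
\]
and the product formula in (\ref{vol}) gives $\sigma(K)/|\psi_0|^2\leq2^{1-n}$. On $K$ we also have $\|g\|^2<2|g_0|^2$. Therefore
\begin{equation}
\int_K\frac{d\sigma}{\tau}\leq2^{2-n}\,\Big\langle\,\big|1+a^\dagger\xi/g_0\big|^{-2}\Big\rangle_K, \label{step}
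\end{equation}
where $\langle\cdot\rangle_K$ is the average over $g$ conditional on $W>0$.

Under this conditioning $W$, $\xi$ and the phase of $g_0$ are independent. The variable $W$ is exponential with mean $1$, and the phase is uniform. The vector $\xi$ is complex Gaussian with covariance $C=\mathrm{diag}\big(b_k/(1+b_k)\big)$, whose eigenvalues lie between $1/2$ and $1$.

For $|z|<1$ the average of $|1+ze^{i\theta}|^{-2}$ over $\theta$ is $1/(1-|z|^2)$. Let $\hat a$ be a unit vector of which $a$ is a multiple, and let $d$ be the distance from $\xi$ to the complex line through $\hat a$. Since $|g_0|^2=W+|\hat a^\dagger\xi|^2+d^2$, averaging over the phase gives
\begin{equation}
\Big\langle\,\big|1+a^\dagger\xi/g_0\big|^{-2}\Big\rangle_K\leq1+\Big\langle\frac{|\hat a^\dagger\xi|^2}{W+d^2}\Big\rangle_K. \label{phase}
\end{equation}

Write $\xi=C^{1/2}\zeta$ with $\zeta$ a standard complex Gaussian vector, and take components of $\zeta$ in an orthonormal basis whose first vector is along $C^{-1/2}\hat a$. Then $d^2\geq\frac12\sum_{k\geq2}|\zeta_k|^2$. Thus $W+d^2\geq S/2$, where $S=W+\sum_{k\geq2}|\zeta_k|^2$ is a sum of $n$ independent exponential variables. Also $\hat a^\dagger\xi=\sum_k\beta_k\zeta_k$ with $\sum_k|\beta_k|^2=\hat a^\dagger C\hat a\leq1$. The cross terms average to zero by phase symmetry, while
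\[
\Big\langle\frac{|\zeta_1|^2}{S}\Big\rangle=\frac1{n-1},\qquad
\Big\langle\frac{|\zeta_k|^2}{S}\Big\rangle=\frac1n\quad(k\geq2).
\]
The right side of (\ref{phase}) is therefore at most $1+2/(n-1)=N/(N-2)$. Substituting into (\ref{step}) and (\ref{dual}) gives the second bound in (\ref{upper}) and completes the proof of Result \ref{R3}.

\section{Fields with a single waveform}
The model of section 3 uses up to $N$ waveforms. The threshold models of \cite{LC,LW} instead assign one complex amplitude to each port, so that $E_k=z_ku(t)$ and $I(e)=|\sum_ke_kz_k|^2$. For such fields there is a sharp limit on the number of ports.

\begin{result}\label{R4}
An exact local wave model with a single waveform exists if and only if $N\leq4$. For $N=4$ there is one with identical detectors and $\eta=1/4$.
\end{result}

\subsection{Five or more ports}
Here $\Gamma$ has rank at most one. Conditions (A) and (B) give $\|z'\|^2\leq I_*$ and $\|z\|^2\leq2I_*$. If $I_*=0$ the field vanishes and the counts cannot depend on $U$, so we may choose units with $I_*=1$.

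Take $e=(\sqrt\tau,\sqrt{1-\tau}\,v)$ with $\tau<1/2$ and $v$ uniform on the unit sphere of $\mathbb{C}^n$. Detector $0$ can fire only if $I(e)\geq1$, which requires $|\sum_{k\geq1}v_kz_k|\geq1-\sqrt{2\tau}$. We have $\|z'\|\leq1$ and $\Pr(|v_1|^2\geq x)=(1-x)^{n-1}$. Averaging over $v$ and over the field therefore gives
\begin{equation}
\eta\,\tau\leq\left[1-(1-\sqrt{2\tau})^2\right]^{n-1}\leq(8\tau)^{(N-2)/2}.
\end{equation}
For $N\geq5$ this fails when $\tau$ is small, whatever the value of $\eta>0$.

\subsection{Four or fewer ports}
It suffices to treat $N=4$, since a smaller network may be extended by ports that are not coupled to it. Let $z$ be a unit vector in $\mathbb{C}^4$. With probability $1/4$ it is uniform on the cap $|z_0|^2>1/2$, and with probability $3/4$ it is uniform on the boundary $|z_0|^2=1/2$. All detectors have the response
\begin{equation}
f(I)=\begin{cases}0,&I<1/2,\\ 1/6,&I=1/2,\\ \min\{1,(4I-1)/3\},&I>1/2.\end{cases}
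\end{equation}
The total energy is $1$, so a coincidence requires $I=1/2$ at two outputs. For $\tau<1$ the distribution of $I(e)$ has no atoms, and at most one output has $\tau=1$. Coincidences therefore have probability zero.

By symmetry the singles probability is a function $p(\tau)$. It is continuous on $[0,1)$, again because there are no atoms, and $p(0)=0$ because $I\leq1/2$ at a dark output. We show that $p$ is linear by expanding it in Jacobi polynomials.

For unit vectors put $y(e,z)=2|e^\dagger z|^2-1$. Since $z$ and $z^*$ have the same distribution, we may take $I=(1+y)/2$. Under $\sigma$ the variable $y$ has density $\frac38(1-y)^2$ on $[-1,1]$, with orthogonal polynomials $\varphi_k=P_k^{(2,0)}/P_k^{(2,0)}(1)$. These are the zonal spherical functions of $\mathbb{C}P^3$, and they satisfy the Funk--Hecke formula \cite{Hel}: for bounded $F$ and unit vectors $z$ and $\psi$,
\begin{equation}
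\int F\big(y(e,z)\big)\,\varphi_k\big(y(e,\psi)\big)\,d\sigma(e)=\hat F_k\,\varphi_k\big(y(z,\psi)\big),
\end{equation}
where $\hat F_k=\frac38\int_{-1}^1F\varphi_k\,(1-y)^2dy$.

Take $\psi=(1,0,0,0)$ and let $F$ be the detector response, which is $(1+2y)/3$ for $y>0$ and zero for $y<0$. The distribution of $y(z,\psi)$ is
\[
d\mu=\tfrac34(1-y)^2\left[\delta(y)+\mathbf{1}_{y>0}\right]dy.
\]
Averaging over $z$ shows that the coefficients of $p$ are $\hat p_k=\hat F_k\hat\mu_k$, with $\hat\mu_k=\int\varphi_k\,d\mu$.

By Rodrigues' formula, $(1-y)^2\varphi_k$ is proportional to the $k$th derivative of $R_k=(1-y)^2(1-y^2)^k$. For $k\geq2$, integration by parts gives
\begin{equation}
\hat\mu_k\propto R_k^{(k)}(0)-R_k^{(k-1)}(0),\qquad
\hat F_k\propto2R_k^{(k-2)}(0)-R_k^{(k-1)}(0).
\end{equation}
For $1\leq m\leq k/2$, the coefficients of $y^{2m}$ and $y^{2m-1}$ in $R_k$ are $(-1)^m\big[\binom km-\binom k{m-1}\big]$ and $2(-1)^m\binom k{m-1}$. Hence
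\[
R_k^{(2m)}(0)=(k-2m+1)\,R_k^{(2m-1)}(0).
\]
Putting $k=2m$ gives $\hat\mu_k=0$, and putting $k=2m+1$ gives $\hat F_k=0$. Thus $\hat p_k=0$ for every $k\geq2$, and $p=\eta\tau$ on $[0,1)$.

The mean of $p$ under $\sigma$ is $\hat F_0=\frac18\int_0^1(1+2y)(1-y)^2dy=1/16$ and the mean of $\tau$ is $1/4$, so $\eta=1/4$. At $\tau=1$, the boundary contributes $\frac34\cdot\frac16$. The cap has $\sigma$-measure $1/8$, so it contributes $\frac14\cdot8\hat F_0$. The sum is again $1/4$, which proves Result \ref{R4}.

\section{Comments on some other experimental tests}
By Result \ref{R1}, an experiment of the GRA type with ten ports and an overall efficiency of $10^{-3}$ has an exact local wave explanation, whatever networks are used. By Result \ref{R3}, the ideal predictions have no such explanation with seven ports at efficiency $0.1$, or with three ports at efficiency above $3/4$.

Three-path contextuality tests, such as that analysed in \cite{HKL}, assume less about the detectors and need higher efficiency. Exponentially small critical efficiencies are known for Bell tests in high dimension \cite{Mas}. Result \ref{R3} concerns a single photon and a narrower class of models, for which Result \ref{R1} shows that the exponent is sharp.

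With two photons, two ports suffice at any efficiency. In the experiment of Hong, Ou and Mandel \cite{HOM} one photon enters each input. The usual classical limit on the coincidence dip assumes linear detectors, so it does not apply to threshold models. We derive a replacement.

Let a beam-splitter of transmittance $T$ be preceded by a phase shifter $\phi$ at one input, so that one row of $U$ is $(\sqrt T,\sqrt{1-T}\,e^{i\phi})$. Let $p_c(T)$ be the coincidence probability averaged uniformly over $\phi$.

\begin{result}\label{R5}
Every two-port local wave model whose detectors have the same log-concave response $f$ satisfies
\begin{equation}
p_c(1/2)\geq\frac2\pi\int_0^1p_c(T)\,dT, \label{hom}
\end{equation}
and the constant $2/\pi$ cannot be increased.
\end{result}
Log-concave responses include the step function, $\min\{1,\kappa I\}$, $1-e^{-\kappa I}$, and the last two shifted by a threshold.

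Fix the field. The output energies are $I_0\pm I_1\,\mathbf{b}\cdot\mathbf{m}$. Here $I_0\geq I_1\geq0$ and the real unit vector $\mathbf{b}$ depend only on $\Gamma$, and
\[
\mathbf{m}=\left(2\sqrt{T(1-T)}\cos\phi,\;2\sqrt{T(1-T)}\sin\phi,\;2T-1\right).
\]
The coincidence probability is $G(\mathbf{b}\cdot\mathbf{m})$, where $G(y)=f(I_0+I_1y)f(I_0-I_1y)$. The function $G$ is even and log-concave, and hence nonincreasing in $|y|$.

For uniform $T$ and $\phi$ the vector $\mathbf{m}$ is uniform on the sphere, and the average of $G$ is $\int_0^1G\,dy$. For $T=1/2$ we have $|\mathbf{b}\cdot\mathbf{m}|\leq|\cos(\phi-\phi_0)|$ for some $\phi_0$, so the average over $\phi$ is at least
\[
\frac2\pi\int_0^1\frac{G(y)\,dy}{\sqrt{1-y^2}}\geq\frac2\pi\int_0^1G(y)\,dy.
\]
Averaging over the field gives (\ref{hom}).

To see that the constant is sharp, take two equal input waves and step detectors with a threshold just below the energy of either wave. Then $G$ is the indicator of $|y|<\beta$ for a small $\beta$. The ratio $p_c(1/2)/\int_0^1p_c\,dT$ equals $(2/\pi)\arcsin(\beta)/\beta$, which tends to $2/\pi$.

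For two photons whose wave packets have squared overlap $V$, quantum mechanics gives $p_c(T)=\eta^2[T^2+(1-T)^2-2VT(1-T)]$. Thus $p_c(1/2)=\eta^2(1-V)/2$, while the integral is $\eta^2(2-V)/3$. Inequality (\ref{hom}) is violated at every efficiency as soon as
\begin{equation}
V>\frac{3\pi-8}{3\pi-4}\approx0.263.
\end{equation}

\section{Conclusion}
Kaloyerou showed that GRA's results do not confirm particle behaviour if absorption may be nonlocal. We have shown that they do not confirm it even if absorption is local and the waves are classical. The same is true of every $N$-port version of the experiments at efficiencies up to $2^{1-N}$. Above six times this value the quantum predictions exclude all local wave models as defined here, and with a single waveform they exclude them from five ports onwards. In those regimes a wave account needs some further resource, such as the nonlocality of CIEM or detectors sensitive to more than energy.

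Two questions remain. We have not found the exact constant in the greatest efficiency for $N\geq3$. Also, the impossibility proofs of sections 4 and 5 use the ideal absence of coincidences and dark counts, and we have not given versions that tolerate noise. Inequality (\ref{hom}) assumes no such ideal statistics, and it can be tested with a variable beam-splitter, a phase shifter and a source of photon pairs.

\end{document}
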